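# The sharp continuity threshold for variable-order fractional operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how continuous the order $\alpha(x)$ must be for $-(-\Delta)^{\alpha(x)/2}$, or the one-sided fractional derivative of order $\alpha(x)$, to determine a Markov process. Continuity is not enough. In every dimension there is a log-Hölder continuous order, arbitrarily close to a constant, whose operator extends to two different Feller generators. On the other hand, uniqueness holds whenever the log-Hölder constant is below an absolute threshold. This removes the Dini condition from Bass's 1988 theorem. The uniqueness statement follows from a generation theorem for state-dependent fractional powers of an arbitrary Feller generator.

## 1. Introduction and results

Orsingher, Ricciuti and Toaldo [14] extend Phillips' subordination formula to operators such as $-(-\Delta)^{\alpha(t)}$, whose order depends on time. These operators commute, and the spectral theorem produces the evolution. The authors also point to operators whose order depends on the state. There commutativity is lost, and the basic question is whether the operator determines a process at all.

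We treat two families of Lévy measures together:

* **(I)** $\nu_b(dz)=c_{d,b}|z|^{-d-b}dz$ on $\mathbb R^d$, with $b\in(0,2)$ and symbol $\psi_b(\xi)=|\xi|^b$;
* **(S)** $\nu_b(dz)=\frac{b}{\Gamma(1-b)}z^{-1-b}1_{z>0}\,dz$ on $\mathbb R$, with $b\in(0,1)$ and symbol $\psi_b(\xi)=(-i\xi)^b$.

An *order* is a continuous function $\alpha$ with values in a compact subinterval of the allowed range. Set
$$\mathcal L_bu(x)=\mathrm{p.v.}\!\int\big(u(x+z)-u(x)\big)\nu_b(dz),\qquad L_\alpha u(x)=(\mathcal L_{\alpha(x)}u)(x).$$
In case (I), $L_\alpha=-(-\Delta)^{\alpha(x)/2}$ is Bass's stable-like operator. Case (S) is the state-dependent counterpart of the multistable subordinator in [14].

A solution of the *martingale problem* from $x$ is a law on càdlàg paths starting at $x$ under which $u(X_t)-\int_0^tL_\alpha u(X_s)ds$ is a martingale for every $u\in C_c^\infty$. The problem is *well posed* if there is exactly one solution from each $x$. For a function on a metric space with metric $\rho$, put
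$$\omega_\alpha(r)=\sup_{\rho(x,y)\le r}|\alpha(x)-\alpha(y)|,\qquad [\alpha]=\limsup_{r\downarrow0}\ \omega_\alpha(r)\log\frac1r .$$

### Previous results

In case (I) with $d=1$, Bass [2] proved existence for continuous $\alpha$, and uniqueness under the Dini condition $\int_0^1\omega_\alpha(r)\,dr/r<\infty$. His survey [3] asks for a uniqueness theorem for variable-order operators with simple hypotheses. Tang [17] and Jin [11] treat higher dimensions and more general kernels, under conditions of Dini type or stronger. Heat kernels for Hölder orders are constructed in [5], and case (S) with smooth order is treated in [10]. Evans and Jacob [9] obtain Feller semigroups by variable-order subordination of smooth symbols on $\mathbb R^d$. Logarithmic moduli also appear in regularity theory [4, 12].

For nondegenerate diffusions, continuity of the coefficients implies uniqueness [16]. The counterexamples of Nadirashvili and Safonov [13] have discontinuous coefficients, as does the jump example in [1]. For nonlocal operators of fixed order, Dong, Jung and Kim [6] recently showed that a square-Dini condition is sharp for $L_p$ estimates.

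To my knowledge, it was not known whether continuity of $\alpha$ suffices for uniqueness, nor whether Bass's condition can be weakened. We answer both questions.

### New results

**Theorem 1 (uniqueness).** *There is an absolute constant $c_0>0$ with the following property, in both cases and every dimension. If $[\alpha]<c_0$, then the closure of $(L_\alpha,C_c^\infty)$ generates a conservative Feller semigroup, and the martingale problem is well posed.*

The Dini condition forces $[\alpha]=0$, because $\frac12\omega_\alpha(r)\log\frac1r\le\int_r^{\sqrt r}\omega_\alpha(t)\,dt/t$. So Theorem 1 contains Bass's uniqueness theorem for stable-like processes.

**Theorem 2 (non-uniqueness).** *In either case and any dimension, let $a$ lie in the allowed range and let $\delta>0$. There is an order $\alpha$ with $a\le\alpha\le a+\delta$ and $[\alpha]\le100$ such that:*

1. *Two conservative Feller semigroups have generators extending $(L_\alpha,C_c^\infty)$, and their processes have different laws from every starting point. Thus uniqueness for the martingale problem fails from every point.*
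2. *Each of the two is a strong limit of semigroups of $C^\infty$ orders converging uniformly to $\alpha$.*
3. *For some $f\in C_c^\infty$, the equation $u-L_\alpha u=f$ has two different Hölder continuous viscosity solutions in $C_0$.*

Together the theorems identify the threshold.

**Corollary.** *Let $\omega$ be positive and nondecreasing, and suppose $\omega(r)\log(1/r)$ has a limit in $[0,\infty]$ as $r\downarrow0$. The martingale problem is well posed for every order with $\omega_\alpha=O(\omega)$ if and only if $\omega(r)=o(1/\log(1/r))$.*

We do not determine the best value of $c_0$.

Theorem 1 comes from a general result. Let $E$ be a locally compact separable metric space. Let $(T_s)$ be any Feller semigroup on $C_0(E)$, with generator $-A$ and kernels $T_s(x,dy)$. For $0<c<1$ and $u\in D(A)$, Phillips' formula reads
$$A^cu=\frac{c}{\Gamma(1-c)}\int_0^\infty(u-T_ru)\,r^{-1-c}dr .$$
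For continuous $\gamma:E\to[\gamma_-,\gamma_+]\subset(0,1)$, define $A^\gamma u(x)=(A^{\gamma(x)}u)(x)$. Since $c\mapsto A^cu$ is norm continuous, $A^\gamma u\in C_0(E)$. With $\Psi(t)=te^t$, put
$$\kappa(\gamma)=\limsup_{s\downarrow0}\ \sup_x\int\Psi\Big(|\gamma(x)-\gamma(y)|\log\frac1s\Big)\,T_s(x,dy).$$

**Theorem 3 (variable-order subordination).** *There is an absolute constant $\kappa_0>0$ such that, if $\kappa(\gamma)<\kappa_0$, the closure of $(-A^\gamma,D(A))$ generates a Feller semigroup.*

No symmetry, ellipticity or transition density is assumed.

Throughout, $\|\cdot\|$ is the supremum norm and $\mu(f)=\int f\,d\mu$. We use the following standard results.

* **Hille–Yosida–Ray** [8, Theorem 4.2.2]. Let $G$ be densely defined on $C_0(E)$ and satisfy the positive maximum principle. If $\lambda-G$ has dense range for some $\lambda>0$, the closure of $G$ generates a Feller semigroup. If that semigroup is conservative, the martingale problem for $G$ is well posed [8, Theorems 4.2.7 and 4.4.1].
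* **Trotter–Kato** [7, Theorem III.4.9]. Suppose the resolvents at $1$ of a sequence of strongly continuous contraction semigroups converge strongly to an operator $U$ with dense range. Then the semigroups converge strongly to a strongly continuous semigroup whose resolvent at $1$ is $U$.

## 2. Proof of Theorem 3

We freeze the order at the target point, as in Levi's parametrix method and in [2, 17]. Without a Dini condition, the supremum bound on the error grows with the frequency. We allow this growth and measure the error in a norm of logarithmic smoothness, in which a duality argument closes.

In this section, $C$ denotes absolute constants. Assume $\kappa(\gamma)<\kappa_0\le1$. The value of $\kappa_0$ is fixed at the end.

### 2.1. Reduction to a range condition

Write $\varepsilon_{xy}=\gamma(x)-\gamma(y)\in[-1,1]$ and
$$\ell(s)=\max(1,|\log s|),\qquad \Theta(\varepsilon,s)=|\varepsilon|e^{|\varepsilon|\ell(s)}=\int_0^{|\varepsilon|}\Psi'(t\ell(s))\,dt .$$
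For $t,t'\ge0$ we have $\Psi'(t)\le1+2\Psi(t)$ and $\Psi'(t+t')\le\Psi'(t)\Psi'(t')$.

Choose $s_0\le1/e$ so that the supremum defining $\kappa(\gamma)$ is at most $\kappa_0$ for $s\le s_0$. Then choose $R\ge1$ so that $e^{-(R-1)s}\Psi(\ell(s))\le\kappa_0$ for $s\ge s_0$. Put $S_s=e^{-Rs}T_s$. For all $x$ and all $s>0$,
$$\int\Theta(\varepsilon_{xy},s)S_s(x,dy)\le\frac{\kappa_0e^{-s}}{\ell(s)},\qquad \int\Psi'(|\varepsilon_{xy}|\ell(s))S_s(x,dy)\le3e^{-s}.\tag{1}$$

Let $B=A+R$, and define $B^c$ and $B^\gamma$ using $S$ in place of $T$. **It suffices to prove that $B^\gamma D(A)$ is dense in $C_0(E)$.**

Indeed, at a nonnegative maximum $x$ of $u$ we have $B^\gamma u(x)\ge R^{\gamma(x)}u(x)\ge u(x)$. Thus $I-B^\gamma$ satisfies the positive maximum principle, and density makes its closure a generator. Moreover,
$$\|(B^c-A^c)u\|\le\frac{c\,\|u\|}{\Gamma(1-c)}\int_0^\infty(1-e^{-Rr})r^{-1-c}dr\le R\|u\|.$$
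By bounded perturbation, the closure of $-A^\gamma$ generates a strongly continuous semigroup. Hence $\lambda+A^\gamma$ has dense range for large $\lambda$. Since $-A^\gamma$ satisfies the positive maximum principle, Hille–Yosida–Ray applies.

### 2.2. A family of kernels

Fix $\phi\in C_c^\infty((\frac12,1))$ with $\phi\ge0$ and $\int\phi=1$, and let $\hat\phi$ be its Laplace transform. For $|\varepsilon|\le1$, put
$$\Phi_\varepsilon(\tau)=\frac1{\Gamma(2-\varepsilon)}\int_0^\infty r^{1-\varepsilon}\phi''(\tau-r)\,dr .$$
This function is smooth in $(\varepsilon,\tau)$, vanishes for $\tau\le\frac12$, and has Laplace transform $z^\varepsilon\hat\phi(z)$. In particular, $\Phi_0=\phi$.

Fix $n\ge4$ and $N=e^n$. Define
$$F(\varepsilon,s)=N^{1+\varepsilon}\Phi_\varepsilon(Ns),\qquad h(\varepsilon,s)=F(\varepsilon,s)-F(0,s),$$
$$v(s)=\frac1s\Big(1_{\{Ns\ge1/2\}}+n\,1_{\{1/2\le Ns\le2\}}\Big).$$

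**Lemma 4.** *For $|\varepsilon|\le1$ and $0<r\le s/2$,*
$$|\partial_\varepsilon h(\varepsilon,s)|\le Cv(s)\Psi'(|\varepsilon|\ell(s)),\qquad |h(\varepsilon,s)|\le Cv(s)\Theta(\varepsilon,s),\tag{2}$$
$$|h(\varepsilon,s)-h(\varepsilon,s-r)|\le C\,\frac rs\,v(s)\Theta(\varepsilon,s).\tag{3}$$

*Proof.* Write $F=s^{-1-\varepsilon}Q(\varepsilon,Ns)$, where $Q(\varepsilon,\tau)=\tau^{1+\varepsilon}\Phi_\varepsilon(\tau)$. For $\tau\ge2$, two integrations by parts give
$$Q(\varepsilon,\tau)=\frac1{\Gamma(-\varepsilon)}\int(1-t/\tau)^{-1-\varepsilon}\phi(t)\,dt .$$
This is a smooth function of $(\varepsilon,1/\tau)\in[-1,1]\times[0,\frac12]$. So $Q$ and $\partial_\varepsilon Q$ are bounded on $[-1,1]\times(0,\infty)$. Also, $Q=0$ for $\tau\le\frac12$, and $Q(0,\tau)=0$ for $\tau\ge1$. Therefore $|Q|\le C(|\varepsilon|+1_{\tau\le1})$.

Let $v_0\le v$ be defined like $v$, with $Ns\le1$ in place of $Ns\le2$. Since $\ell(s)\le2n$ when $\frac12\le Ns\le1$,
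$$|\partial_\varepsilon F|=s^{-1-\varepsilon}|\partial_\varepsilon Q-Q\log s|\le Cv_0(s)\Psi'(|\varepsilon|\ell(s)).$$
The same bound holds for $s\,\partial_s\partial_\varepsilon F$. This is because $s\,\partial_sF=s^{-1-\varepsilon}\tilde Q(\varepsilon,Ns)$, where $\tilde Q=\tau\partial_\tau Q-(1+\varepsilon)Q$ has all the listed properties of $Q$.

Integration in $\varepsilon$ gives $|h|+s|\partial_sh|\le Cv_0\Theta$, which completes (2). For $s'\in[s/2,s]$ we have $v_0(s')\le2v(s)$ and $\Theta(\varepsilon,s')\le2\Theta(\varepsilon,s)$. This gives (3). ∎

### 2.3. The parametrix and its error

Let $f\in C_0(E)$ and $f_s(y)=F(-\gamma(y),s)f(y)$. The map $s\mapsto f_s$ is $C^1$ from $\mathbb R$ to $C_0(E)$. It vanishes for $s\le1/(2N)$ and is bounded together with its derivative. Put
$$u=\int_0^\infty S_sf_s\,ds .$$
Then $S_ru=\int_0^\infty S_sf_{s-r}\,ds$, so $u\in D(A)$.

For $-1<\varepsilon<0<c<1$,
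$$\frac c{\Gamma(1-c)}\int_0^\infty\big(F(\varepsilon,s)-F(\varepsilon,s-r)\big)r^{-1-c}dr=F(\varepsilon+c,s),$$
since both sides are bounded and continuous in $s$, with Laplace transform $z^{\varepsilon+c}\hat\phi(z/N)$. Fubini's theorem therefore gives
$$B^cu=\int_0^\infty S_s\big[F(c-\gamma(\cdot),s)f\big]ds .$$
Evaluating at $x$ with $c=\gamma(x)$, we obtain
$$B^\gamma u=P_nf+\mathcal E[h],\tag{4}$$
where
$$P_nf=\int_0^\infty N\phi(Ns)S_sf\,ds,\qquad \mathcal E[h](x)=\int_0^\infty\!\!\int h(\varepsilon_{xy},s)f(y)\,S_s(x,dy)\,ds .$$
In particular, $\mathcal E[h]\in C_0(E)$. For $g\in C_0(E)$, define
$$m_k(g)=\sup_{0<r\le\exp(-2^k)}\|g-S_rg\|,\qquad \|g\|_*=\|g\|+\sum_{k\ge2}2^{k/2}m_k(g).$$

**Lemma 5.** $\|\mathcal E[h]\|_*\le C\kappa_0\sqrt n\,\|f\|$.

*Proof.* Assume $\|f\|=1$. By (1) and (2),
$$\|\mathcal E[h]\|\le C\kappa_0\int_0^\infty\frac{v(s)e^{-s}}{\ell(s)}ds.\tag{5}$$
We claim that, for $0<r\le e^{-4}$,
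$$\|\mathcal E[h]-S_r\mathcal E[h]\|\le C\kappa_0\,\mathcal I(r),\qquad \mathcal I(r)=\int_0^\infty\frac{v(s)e^{-s/2}}{\max(\ell(s),\ell(r))}ds.\tag{6}$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $h_2=\chi(s/\sqrt r)h$ and $h_1=h-h_2$. Both satisfy (2) and (3) with a larger absolute constant.

On the support of $h_1$ we have $s\le2\sqrt r\le r^{1/4}$, so $\ell(s)\ge\ell(r)/4$. As in (5), $\|\mathcal E[h_1]\|\le C\kappa_0\mathcal I(r)$. The same bound holds for $S_r\mathcal E[h_1]$.

By the semigroup property, $\mathcal E[h_2](x)-S_r\mathcal E[h_2](x)=I_1+I_2$, where
$$I_1=\int_0^\infty\!\!\int\big[h_2(\varepsilon_{xy},s)-h_2(\varepsilon_{xy},s-r)\big]f(y)\,S_s(x,dy)\,ds,$$
$$I_2=\int_0^\infty\!\!\iint\big[h_2(\varepsilon_{xy},s)-h_2(\varepsilon_{x'y},s)\big]f(y)\,S_s(x',dy)\,S_r(x,dx')\,ds .$$
Only $s\ge\sqrt r\ge2r$ contributes to either integral. There $r/s\le\sqrt r\le C/\ell(r)$, so (3) and (1) give $|I_1|\le C\kappa_0\mathcal I(r)$.

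Since $\varepsilon_{xy}=\varepsilon_{x'y}+\varepsilon_{xx'}$, the bracket in $I_2$ is bounded in absolute value by
$$Cv(s)\int_0^{|\varepsilon_{xx'}|}\Psi'\big((|\varepsilon_{x'y}|+t)\ell(s)\big)dt\le Cv(s)\,\Psi'(|\varepsilon_{x'y}|\ell(s))\,\Theta(\varepsilon_{xx'},s).$$
For $s\ge\sqrt r$ we have $\ell(s)\le\ell(r)+\log(1+s)$. Consequently
$$\Theta(\varepsilon,s)\le(1+s)\Theta(\varepsilon,r),\qquad \max(\ell(s),\ell(r))\le(1+s)\ell(r).$$
Integrating first in $y$ and then in $x'$, and using (1) each time, gives
$$|I_2|\le\frac{C\kappa_0}{\ell(r)}\int_{\sqrt r}^\infty v(s)(1+s)e^{-s}ds\le C\kappa_0\mathcal I(r).$$
This proves (6).

Finally, $\sum_{k\ge2}2^{k/2}/\max(t,2^k)\le Ct^{-1/2}$ for $t\ge1$. Hence (5) and (6) yield
$$\|\mathcal E[h]\|_*\le C\kappa_0\int_0^\infty v(s)\ell(s)^{-1/2}e^{-s/2}ds\le C\kappa_0\sqrt n .\qquad∎$$

### 2.4. Density of the range

Let $\mu$ be a finite signed measure annihilating $B^\gamma D(A)$. Set
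$$M=\sup\{|\mu(g)|:\ g\in C_0(E),\ \|g\|_*\le1\}<\infty .$$
By (4) and Lemma 5,
$$|\mu(P_nf)|\le C\kappa_0M\sqrt n\,\|f\|\qquad(n\ge4,\ f\in C_0(E)).\tag{7}$$

The operators $\Pi_k=P_{2^k}$ are commuting contractions converging strongly to $I$, and $\|g-\Pi_kg\|\le m_k(g)$. Telescoping their squares gives
$$g=\Pi_2^2g+\sum_{k\ge2}(\Pi_{k+1}+\Pi_k)(\Pi_{k+1}-\Pi_k)g .$$
Apply (7) with $f=\Pi_2g$ and with $f=(\Pi_{k+1}-\Pi_k)g$. We get
$$|\mu(g)|\le C\kappa_0M\Big(\|g\|+\sum_{k\ge2}2^{k/2}\big(m_k(g)+m_{k+1}(g)\big)\Big)\le C_*\kappa_0M\|g\|_*,$$
where $C_*$ is absolute.

Take $\kappa_0=\min(1,1/(2C_*))$. Then $M\le M/2$, so $M=0$. By (7), $\mu(P_nf)=0$ for all $n$ and $f$. Letting $n\to\infty$ gives $\mu=0$. The range is dense by Hahn–Banach, and Theorem 3 is proved. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *Let $p>0$ and $[\gamma]<\infty$. Suppose $T_s(x,\{y:\rho(x,y)>r\})\le Ks\,r^{-p}$ for all $x$, $s>0$ and $0<r\le1$. Then $\kappa(\gamma)\le\Psi(p[\gamma])$.*

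*Proof.* Fix $0<q<1/p$, and choose $r_0\le1$ with $\omega_\gamma(r_0)<1-pq$. For small $s$, split the integral defining $\kappa(\gamma)$ into three parts.

* The region $\rho\le s^q$ contributes at most $\Psi([\gamma]/q+o(1))$.
* The region $s^q<\rho\le r_0$ contributes at most $K\log(1/s)\,s^{1-pq-\omega_\gamma(r_0)}$, which tends to $0$.
* The region $\rho>r_0$ contributes at most $Kr_0^{-p}\log(1/s)\,s^{1-(\gamma_+-\gamma_-)}$, which tends to $0$.

Now let $q\uparrow1/p$. ∎

Set $c_0=\Psi^{-1}(\kappa_0)$. In case (I), take $T_s=e^{s\Delta}$, $\gamma=\alpha/2$ and $p=2$. In case (S), take $T_su(x)=u(x+s)$, $\gamma=\alpha$ and $p=1$.

In both cases, $L_\alpha=-A^\gamma$ on $C_c^\infty$ and $\kappa(\gamma)\le\Psi([\alpha])<\kappa_0$. The space $C_c^\infty$ is a core for $A$, and $\|A^\gamma u\|\le C(\|u\|+\|Au\|)$. By Theorem 3, the closure of $(L_\alpha,C_c^\infty)$ therefore generates a Feller semigroup.

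Let $U$ be its resolvent at $1$. The subprobability measure $\mu=U(x,\cdot)$ satisfies
$$\mu(u-L_\alpha u)=u(x)\qquad(u\in C_c^\infty).\tag{8}$$
Fix a smooth $\theta$ with $0\le\theta\le1$, equal to $1$ on $\{|y|\le\frac14\}$ and supported in $\{|y|<\frac12\}$. Suppose $a\le\alpha\le\bar a$, with $a,\bar a$ in the allowed range. Taking $u=\theta((\cdot-x)/t)$ in (8) and scaling gives
$$U(x,\{y:|y-x|\le t\})\ge1-Ct^{-a}\qquad(t\ge1),\tag{9}$$
with $C=C(d,a,\bar a)$. So the semigroup is conservative, and the martingale problem is well posed. ∎

By cutoff and dominated convergence, (8) extends to all smooth $u$ that are bounded together with their first two derivatives.

## 4. Proof of Theorem 2

As in [13], we construct two smooth approximations of one operator that have different limits. The mechanism here is specific to variable order.

A change of size $1/\log N$ in the order changes the jump rate at scale $1/N$ by a constant factor. This changes the proportion of time spent in the high-order and low-order parts of each cell of that scale. That in turn changes the effective order seen at the next coarser scale. We arrange for this effect to pass through arbitrarily many scales without decaying.

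### 4.1. Construction

Fix $\bar a$ in the allowed range with $a<\bar a\le\min(1.1a,\,a+\delta)$. The functions in Sections 4.1–4.3 depend only on the first coordinate and have period $1$, so we write them as functions of one variable $y$. On such functions, $\mathcal L_b$ acts as the one-dimensional operator.

Define positive numbers with $p_0+p_1+p_*=1$ by
$$p_0:p_1:p_*=\tfrac1{10}e^{-60}:1:\tfrac14e^{-70}.$$
Since $p_0+p_1<1$, we can choose smooth periodic functions $\chi_0,\chi_1,g$ with values in $[0,1]$ such that:

* $\chi_0$ and $\chi_1$ have disjoint supports, and $\int_0^1\chi_i=p_i$;
* each $\chi_i$ equals $1$ on some subinterval of $(0,1)$;
* $g=i$ on the support of $\chi_i$, for $i=0,1$.

From now on, constants may depend on $d,a,\bar a$ and these functions.

Let $N$ be a large integer. Put $N_j=N^{6^j}$, $n_j=\log N_j$ and $g_j(y)=g(N_jy)$. The order is
$$\boxed{\ \alpha=a+\sum_{j\ge1}\frac{72}{n_j}\,g_j .\ }$$
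We have $a\le\alpha\le a+87/n_1$, and we take $N$ so large that $a+87/n_1\le\bar a$.

To estimate $\omega_\alpha(r)$, let $t=\log(1/r)$. The terms with $n_j\le0.9t$ contribute $O(r^{0.1})$, by the mean value theorem. The remaining terms contribute at most $\frac65\cdot\frac{72}{0.9t}=\frac{96}t$. Hence $[\alpha]\le96$.

For $J\ge1$ and $\sigma\in\{0,1\}$, define
$$Y_J=\frac12\Big(1-(-1)^\sigma\prod_{i=1}^J(1-2g_i)\Big),\qquad Y_j=g_{j+1}+\frac16Y_{j+1}\quad(0\le j<J).$$
Then $0\le Y_j\le\frac65$. The approximating orders are $\alpha_{J,\sigma}=a+72Y_0/n_1$. For every $0\le j\le J$,
$$\alpha_{J,\sigma}=a+\sum_{i=1}^j\frac{72}{n_i}g_i+\frac{72}{n_{j+1}}Y_j.\tag{10}$$
These orders are smooth and take values in $[a,a+87/n_1]$. For both values of $\sigma$, they converge uniformly to $\alpha$ as $J\to\infty$.

Theorem 1 applies to $\alpha_{J,\sigma}$. Let $U_{J,\sigma}$ be the corresponding resolvent at $1$. In Sections 4.2 and 4.3, fix $J$, $\sigma$ and a starting point $x$, and write
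$$\beta=\alpha_{J,\sigma},\qquad \mu=U_{J,\sigma}(x,\cdot).$$

### 4.2. Equidistribution at each scale

For a word $w\in\{0,1\}^j$, put
$$W_w(y)=\prod_{i=1}^j\chi_{w_i}(N_iy),\qquad W_\emptyset=1 .$$
We show below that $\mu(W_w)>0$. Define probability measures $\mu_w$ and $\tilde\mu_w$ by
$$\mu_w\propto W_wN_j^{\beta}\,\mu,\qquad \tilde\mu_w\propto W_wN_{j+1}^{\beta}\,\mu .$$
Set
$$q_i=\tilde\mu_w\big(\chi_i(N_{j+1}\cdot)\big),\qquad q_*=1-q_0-q_1,\qquad m=e^{-60}q_1 .$$

**Lemma 7.** *If $N$ is large enough, then for all $J,\sigma,x$ and $w$,*
$$\frac m{12}<q_0<\frac m9,\qquad q_*<\frac{e^{-10}m}3.\tag{11}$$

*Proof.* Suppose $M\ge1$ and $\|u^{(k)}\|\le KM^k$ for $k=0,1,2$. Scaling gives, for $b\in[a,\bar a]$,
$$|\mathcal L_bu|\le CKM^{\bar a},\qquad \int|u(y+z)-u(y)|^2\nu_b(dz)\le CK^2M^{\bar a}.\tag{12}$$
This applies to $W=W_w$ with $M=N_j$ and with $K$ independent of $w$ and $N$. Indeed, all factors of $W$ are bounded by $1$, and $\sum_{i\le j}N_i\le2N_j$.

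*Step 1: a lower bound on the mass.* Choose smooth periodic $\zeta_0,\zeta_1$ with values in $[0,1]$, such that $\zeta_i$ is supported in $\{\chi_i=1\}$ and equals $1$ on a subinterval of $(0,1)$ of length $l>0$. Put
$$V(y)=\prod_{i=1}^j\zeta_{w_i}(N_iy).$$
For large $N$, at least half of any interval of length $l/N_i$ is covered by complete periods $[k/N_{i+1},(k+1)/N_{i+1}]$ contained in it. By induction, $\int_0^1V\ge(l/2)^j$.

Where $V(y)=0$,
$$L_\beta V(y)\ge c\int_1^2V(y+z)\,dz\ge c(l/2)^j .$$
Where $V>0$, we have $W=1$, and (12) gives $|V-L_\beta V|\le CN_j^{\bar a}$. Thus, everywhere,
$$V-L_\beta V\le CN_j^{\bar a}W-c(l/2)^j .$$
By (8), the left side has nonnegative $\mu$-integral. Hence, for a constant $c_1>0$ independent of $N$,
$$\mu(W)\ge c_1^{j+1}N_j^{-\bar a}.\tag{13}$$

*Step 2: Fourier coefficients.* Fix an integer $k\ne0$, and let $e_k(y)=e^{2\pi ikN_{j+1}y}$. Then $\mathcal L_be_k=-N_{j+1}^b\psi_b(2\pi k)e_k$. The product rule is
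$$\mathcal L_b(We_k)=W\mathcal L_be_k+e_k\mathcal L_bW+\int\big(W(\cdot+z)-W\big)\big(e_k(\cdot+z)-e_k\big)\nu_b(dz).$$
By (12) and Cauchy–Schwarz, the last two terms are bounded by $C_k(N_jN_{j+1})^{\bar a/2}=C_kN_j^{7\bar a/2}$. Also, $|\mu(L_\beta(We_k))|\le2$ by (8). Therefore
$$\big|\mu\big(\psi_\beta(2\pi k)\,e_k\,WN_{j+1}^\beta\big)\big|\le C_kN_j^{7\bar a/2}.$$
By (13), $\mu(WN_{j+1}^\beta)\ge c_1^{j+1}N_j^{6a-\bar a}$. Since $\frac92\bar a\le5a$ and $6^j\ge j+1$, division gives
$$\big|\tilde\mu_w\big(\psi_\beta(2\pi k)e_k\big)\big|\le C_kc_1^{-j-1}N_j^{-a}\le C_k\big(c_1^{-1}N^{-a}\big)^{j+1}.$$

As $N\to\infty$, the function $\psi_\beta(2\pi k)$ tends uniformly to the nonzero constant $\psi_a(2\pi k)$. So $\tilde\mu_w(e_k)\to0$, uniformly in $J,\sigma,x,w$. Approximating $\chi_i$ uniformly by trigonometric polynomials shows that $q_i\to p_i$ with the same uniformity. The numbers $p_0,p_1,p_*$ satisfy the strict inequalities (11), and the lemma follows. ∎

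Fix such an $N$ for the rest of the proof.

### 4.3. Propagation through all scales

For $w$ of length $j\le J$, let $Z_w=\mu_w(e^{-10Y_j})$. Call $w$

* *low* if $\mu_w(Y_j)\le\frac1{10}$;
* *high* if $Z_w\le3e^{-10}$.

By Jensen's inequality, a low word has $Z_w\ge e^{-1}>\frac13$.

**Lemma 8.** *The word $w$ is low if $\sigma+\sum_iw_i$ is even, and high if this sum is odd.*

*Proof.* We use downward induction on $j$. For $j=J$, the function $Y_J$ is constant on $\{W_w>0\}$. It equals $0$ in the even case and $1$ in the odd case, so the assertion holds.

Let $j<J$. By (10), $\beta$ equals a constant plus $72Y_j/n_{j+1}$ on $\{W_w>0\}$. Since $n_{j+1}-n_j=\frac56n_{j+1}$,
$$\mu_w=D^{-1}e^{-60Y_j}\tilde\mu_w,\qquad D=\tilde\mu_w(e^{-60Y_j}).$$
From the definitions,
$$\tilde\mu_w=q_0\mu_{w0}+q_1\mu_{w1}+\mu_*,$$
where $\mu_*\ge0$ has mass $q_*$. Under $\mu_{wi}$ we have $Y_j=i+Y_{j+1}/6$. Hence
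$$\mu_{w0}(e^{-60Y_j})=Z_{w0},\qquad \mu_{w1}(e^{-60Y_j})=e^{-60}Z_{w1},\qquad D\ge q_0Z_{w0}+mZ_{w1}.$$

*Even case.* Here $w0$ is low and $w1$ is high, so $D\ge q_0/3$. Using $Y_j\le\frac65$ and (11),
$$\tilde\mu_w(Y_je^{-60Y_j})\le\frac{q_0}{60}+\frac65\big(3e^{-10}m+q_*\big)\le\frac{q_0}{60}+4e^{-10}m .$$
Since $m<12q_0$, we obtain
$$\mu_w(Y_j)\le\frac1{20}+144e^{-10}<\frac1{10}.$$

*Odd case.* Here $w0$ is high and $w1$ is low, so $D\ge mZ_{w1}\ge m/3$. Since $Y_j\ge1$ under $\mu_{w1}$,
$$\tilde\mu_w(e^{-70Y_j})\le e^{-10}mZ_{w1}+q_0Z_{w0}+q_* .$$
Dividing by $D$ and using (11),
$$Z_w\le e^{-10}+\frac3m\Big(\frac m9\cdot3e^{-10}+\frac{e^{-10}m}3\Big)=3e^{-10}.\qquad∎$$

Apply the lemma to the empty word, for which $\mu_\emptyset\propto e^{12Y_0}\mu$. For every $J$ and every starting point,
$$\frac{\mu(e^{2Y_0})}{\mu(e^{12Y_0})}\ \ge\ \frac13\quad\text{if }\sigma=0,\qquad\qquad \frac{\mu(e^{2Y_0})}{\mu(e^{12Y_0})}\ \le\ 3e^{-10}\quad\text{if }\sigma=1.\tag{14}$$

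### 4.4. A uniform Hölder estimate

To obtain Feller limits we need equicontinuity. The following argument is Silvestre's [15]. We include it so that case (S) is also covered.

**Lemma 9.** *There are $\eta,C>0$, depending only on $d,a,\bar a$ and the case, such that for every order $\beta$ with values in $[a,\bar a]$ and every $u\in C_c^\infty$,*
$$|u(x)-u(y)|\le C\big(\|u\|+\|L_\beta u\|\big)|x-y|^\eta .$$

*Proof.* Let $D_r=\{|y|\le r\}$ in case (I), and $D_r=[0,r]$ in case (S). Normalize so that $\|u\|+\|L_\beta u\|\le1$. By translation, it suffices to find $H\ge2$ and $\eta\in(0,a)$ such that
$$\operatorname{osc}_{D_{4^{-k}}}u\le H4^{-k\eta}\qquad(k\in\mathbb Z).$$
This holds for $k\le0$. Assume it holds for all integers up to some $k\ge0$, and set $r=4^{-k}$.

Let $u_0$ be the midpoint of the range of $u$ on $D_r$, and put
$$w(y)=\pm\frac{2(u(ry)-u_0)}{Hr^\eta}.$$
Choose the sign so that $w\le0$ on at least half of $D_1\setminus D_{3/4}$. Then $|w|\le1$ on $D_1$. With $L'=L_{\beta(r\cdot)}$, scaling gives $|L'w|\le2/H$. We must show that $\operatorname{osc}_{D_{1/4}}w\le2\cdot4^{-\eta}$.

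We may assume $\operatorname{osc}_{D_1}w>2\cdot4^{-\eta}$, so that $\min_{D_1}w<-4^{-\eta}$. The induction hypothesis then gives
$$w(y)\le2(4|y|)^\eta-4^{-\eta}$$
for $|y|>1$ in case (I), and for $y>1$ in case (S).

Let $\tau>0$, and suppose $w>1-\tau$ somewhere in $D_{1/4}$. With $\theta$ as in Section 3, the maximum of $w+\tau\theta$ over $D_1$ exceeds $1$. It is therefore attained at some $y_*\in D_{1/2}$. Jumps from $y_*$ into $D_1$ contribute nonpositively to $L'(w+\tau\theta)(y_*)$. Those into $\{w\le0\}\cap(D_1\setminus D_{3/4})$ contribute at most $-c<0$. Thus
$$-\frac2H-C\tau\le L'(w+\tau\theta)(y_*)\le-c+C\int_{|y|>1}\frac{2(4|y|)^\eta-4^{-\eta}-1}{|y|^{d+a}}dy .$$
The last integral tends to $0$ as $\eta\to0$.

Choose $H$ and $\tau$ with $2/H+C\tau<c/2$. Then choose $\eta$ so small that the last term is below $c/2$ and $2-\tau\le2\cdot4^{-\eta}$. The displayed inequality is now impossible. So $-1\le w\le1-\tau$ on $D_{1/4}$, which completes the induction. ∎

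### 4.5. Passage to the limit

Let $f\in C_0$. By Theorem 1, $U_{J,\sigma}f$ is a limit of $C_c^\infty$ functions in the graph norm. Lemma 9 shows that the functions $U_{J,\sigma}f$ are Hölder continuous uniformly in $J$. By (9), they vanish at infinity uniformly in $J$. By Arzelà–Ascoli and a diagonal argument, $U_{J,\sigma}$ converges strongly along a subsequence to an operator $U_\sigma$.

For $u\in C_c^\infty$ we have $L_{\alpha_{J,\sigma}}u\to L_\alpha u$ uniformly. Hence
$$U_\sigma(u-L_\alpha u)=u .$$
In particular, $U_\sigma$ has dense range. By Trotter–Kato, the semigroups converge along this subsequence to a Feller semigroup whose resolvent at $1$ is $U_\sigma$. The last identity says that its generator extends $(L_\alpha,C_c^\infty)$.

By (9), the measures $U_{J,\sigma}(x,\cdot)$ are tight. So they converge weakly to $U_\sigma(x,\cdot)$, and the limit semigroup is conservative. Its process solves the martingale problem for $L_\alpha$.

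For both values of $\sigma$, the function $Y_0$ converges uniformly to the same function $Y=n_1(\alpha-a)/72$. Passing to the limit in (14) gives, for every $x$,
$$\frac{U_0(e^{2Y})(x)}{U_0(e^{12Y})(x)}\ \ge\ \frac13\ >\ 3e^{-10}\ \ge\ \frac{U_1(e^{2Y})(x)}{U_1(e^{12Y})(x)} .$$
Thus the two processes have different laws from every starting point. This proves assertions 1 and 2.

For assertion 3, choose $f\in C_c^\infty$ with $U_0f\ne U_1f$. Each $u=U_\sigma f$ is Hölder continuous and belongs to $C_0$. Along the subsequence, there are $u_J\in C_c^\infty$ with $u_J\to u$ and $u_J-L_{\alpha_{J,\sigma}}u_J\to f$ uniformly.

Let $\varphi\in C_b^2$, and suppose $u-\varphi$ has a global maximum at $x_0$. For $\tau>0$, set
$$\varphi_\tau(x)=\varphi(x)+\tau\frac{|x-x_0|^2}{1+|x-x_0|^2}.$$
For large $J$, the function $u_J-\varphi_\tau$ has a global maximum at a point $x_J$, and $x_J\to x_0$. At that point, $L_{\alpha_{J,\sigma}}u_J\le L_{\alpha_{J,\sigma}}\varphi_\tau$. Letting $J\to\infty$ and then $\tau\to0$ gives
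$$u(x_0)-L_\alpha\varphi(x_0)\le f(x_0).$$
So $u$ is a viscosity subsolution. The same argument at minima shows that it is a supersolution. Theorem 2 is proved. ∎
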